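\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bSp}{\mathbf{Sp}_V}
\newcommand{\bGSp}{\mathbf{GSp}_V}
\newcommand{\bH}{\mathbf{H}_V}
\newcommand{\bZ}{\mathbf{Z}_V}
\newcommand{\bJ}{\mathbf{J}_V}
\newcommand{\rt}{\widetilde{\rho'}}

\begin{document}

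\title[The Shintani relation for Weil representations]{A short proof of the Shintani relation for Weil representations over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil representation, Shintani lift, base change}
\subjclass[2020]{11F27, 20C33}

\begin{abstract}
Henniart and Wang proved that Shintani lifting respects the Weil representations of finite symplectic groups in odd characteristic. We give a short proof of their theorem, including the Heisenberg group, all of Gyoja's norm maps, and similitudes. It compares a field extension of degree $m$ with the split algebra of degree $m$, for which the relation is immediate. There is no induction on the dimension, no classification of elements, and no Gauss sum.
\end{abstract}

\maketitle

\section{Introduction}\label{I}
Fix a finite field $F$ with an odd number $q$ of elements, a non-trivial additive character $\psi$ of $F$, and a symplectic space $V$ of dimension $2n$ over $F$. These data determine a Weil representation $\rho$ of $\bSp(F)$ \cite{Ge}. If $F'/F$ is an extension of degree $m$, the character $\psi'=\psi\circ\tr_{F'/F}$ determines in the same way a representation $\rho'$ of $\bSp(F')$. Let $\sigma$ be the Frobenius generator of $\Gal(F'/F)$. Shintani's norm \cite{S} attaches to each $g\in\bSp(F')$ a conjugacy class $Ng$ of $\bSp(F)$. Our subject is the following result.

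\begin{theorem*}[Henniart--Wang \cite{HW}]
The representation $\rho'$ has a unique extension $\rt$ to $\Gal(F'/F)\ltimes\bSp(F')$ satisfying
\[\tr\rt(\sigma,g)=\tr\rho(Ng)\qquad\text{for all }g\in\bSp(F').\]
\end{theorem*}

The full statement allows any power of $\sigma$, and lets $g$ run through the semi-direct product of the symplectic and Heisenberg groups. That is what we prove (Theorem \ref{main}), together with its consequence for similitudes.

The proof in \cite{HW} is an induction on $n$. Parabolic subgroups and orthogonal decompositions reduce it to elements of an elliptic torus. These are reduced in turn to $\operatorname{SL}_2$, where virtual characters are computed separately for $m$ odd and $m$ even. Imai and Tsushima \cite{IT} treat unitary groups by a similar induction, with input from $\ell$-adic cohomology.

Here all elements of $\bSp(F')$ are treated at once. Regard $V\otimes_FF'$ as a symplectic space $W$ over $F$. Then $g\sigma$ is an isometry of $W$, and the twisted character is, up to a constant, the ordinary Weil character of $W$. Over the algebraic closure, $g\sigma$ becomes the isometry
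\[(v_0,\dots,v_{m-1})\longmapsto(v_1,\dots,v_{m-1},hv_0),\qquad h\in Ng,\]
of $V^m$, at which the Weil character is visibly a constant times $\tr\rho(h)$ (\S\ref{SC}). The Weil character is not invariant under conjugation over the algebraic closure. But it is invariant \emph{when the conjugating element is rational on the fixed space} (\S\ref{CAC}), and the definition of the norm supplies exactly such an element (\S\ref{EOP}).

About the Weil representation we assume only its existence, in the form recalled in \S\ref{EWR}. We also use Lang's theorem, which is needed to define the norm, and Witt's extension theorem. No result of \cite{HW} or \cite{Gy} is used, nor any character formula.

Several ingredients are borrowed. The model for $\rt$, the reductions of \S\ref{R} and the passage to similitudes follow \cite{HW}. The computation of \S\ref{SC} is the familiar one for tensor induction, applied to Weil representations in \cite[\S10]{HW}, \cite{IT} and \cite{O}. The vanishing in \S\ref{SOC} goes back to \cite{Ho,Ge}. The invariance property of \S\ref{CAC} can also be deduced from the character formula of Thomas \cite[Theorem 1A]{T}, for which see also \cite{Wr,L}. Our direct proof takes from \cite[\S1.3]{T} the idea of reading the character on a doubled space. What we contribute is the observation that this invariance reduces the whole theorem to the split case.

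\medskip
\emph{Plan}
\begin{itemize}
\item[1.] Introduction
\item[2.] Notation
\item[3.] Norm maps
\item[4.] Extended Weil representation
\item[5.] Support of the character
\item[6.] Conjugacy over the algebraic closure
\item[7.] The split case
\item[8.] Reductions
\item[9.] End of proof
\end{itemize}

\section{Notation}\label{No}
We keep $F,q,\psi,V,n,F',m,\psi'$ as above, and $\Gamma$ stands for $\Gal(F'/F)$. Inside an algebraic closure $\Fb$ of $F'$, the field with $q^d$ elements is $F_d$. The letter $\sigma$ also denotes the automorphism $x\mapsto x^q$ of $\Fb$, and $\Sigma$ is the infinite cyclic group it generates. In a semi-direct product with $\Gamma$ or $\Sigma$, the pair $(\sigma^i,g)$ is the product $g\sigma^i$, and $\sigma g\sigma^{-1}=\sigma(g)$. The character of order $2$ of $F^\times$ is $\epsilon$.

For a symplectic space $W$ over $F$, the Heisenberg group $H(W)$ is $W\times F$ with the law
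\[(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\langle v,v'\rangle\bigr).\]
We write $v$ for $(v,0)$, and put $J(W)=\Sp(W)\ltimes H(W)$. This group acts on $W$ by affine maps: for $b\in\Sp(W)$, the element $(v,z)b$ sends $x$ to $v+bx$. The same notation is used over other fields. The algebraic groups over $F$ given by $V$, $\Sp(V)$, $H(V)$, the centre of $H(V)$, $J(V)$ and the similitudes of $V$ are $\bV$, $\bSp$, $\bH$, $\bZ$, $\bJ$ and $\bGSp$.

\section{Norm maps}\label{NM}
Let $0\le i\le m-1$ and $d=\gcd(m,i)$, and fix an integer $t$ with $ti\equiv d\pmod m$. Write
\[i=dj,\qquad m=d\mu,\qquad ti=d+m\nu,\qquad\text{so that}\quad tj-\mu\nu=1.\]
Let $\bG$ be a connected linear algebraic group over $F$. Take $g\in\bG(F')$ and put $y=g\sigma^i\in\Sigma\ltimes\bG(\Fb)$; this element commutes with $\sigma^m$. By Lang's theorem there is $\alpha\in\bG(\Fb)$ with $\alpha^{-1}\sigma^d(\alpha)=y^t\sigma^{-it}$. Gyoja's norm \cite{Gy} is\footnote{In the arXiv version of \cite{HW} the factors $y^t$ and $\sigma^{-it}$ are printed in the opposite order. The order used here, as in \cite[\S2]{IT}, is the one which makes $h$ rational.}
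\[h=\N_{i,t}(\sigma^i,g)=\alpha\, g\,\sigma^i(g)\cdots\sigma^{i(\mu-1)}(g)\,\alpha^{-1}.\]
Shintani's norm is the case $i=t=1$. The equations defining $\alpha$ and $h$ can be rewritten as
\begin{equation}\label{norm}
\alpha\,(y^t\sigma^{-m\nu})\,\alpha^{-1}=\sigma^d,\qquad\qquad \alpha\,(y^\mu\sigma^{-mj})\,\alpha^{-1}=h.
\end{equation}
So $h$ commutes with $\sigma^d$, that is, $h\in\bG(F_d)$. The element $\alpha$ is unique up to left multiplication by $\bG(F_d)$, and $\alpha x^{-1}$ serves for $xyx^{-1}$ when $x\in\bG(F')$. Hence the class of $h$ in $\bG(F_d)$ depends only on the $\bG(F')$-conjugacy class of $y$.

\begin{lemma}\label{fixed}
In any set on which $\Sigma\ltimes\bG(\Fb)$ acts, $\alpha$ maps the points fixed by $y$ and $\sigma^m$ bijectively onto the points fixed by $h$ and $\sigma^d$.
\end{lemma}
\begin{proof}
Since $tj-\mu\nu=1$, the elements $y^t\sigma^{-m\nu}$ and $y^\mu\sigma^{-mj}$ generate the same group as the commuting elements $y$ and $\sigma^m$. Now apply \eqref{norm}.
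\end{proof}

\section{Extended Weil representation}\label{EWR}
We recall the Weil representation from \cite[\S\S1--2]{Ge}. Let $W$ be a symplectic space over $F$. Up to isomorphism, $H(W)$ has a unique irreducible representation with central character $\psi$; its dimension is $|W|^{1/2}$. For any Lagrangian $L$, it is induced from the character $(l,z)\mapsto\psi(z)$ of $L\times F$, and its $L$-fixed vectors form a line. The Weil representation $\omega_W$ is an extension of it to $J(W)$ with the following property.
\begin{itemize}
\item[(W)] \emph{For every Lagrangian $L$, the stabilizer $P_L$ of $L$ in $\Sp(W)$ acts on the line of $L$-fixed vectors by the character $p\mapsto\epsilon(\det p|_L)$.}
\end{itemize}
In the usual Schr\"odinger model, this line is spanned by the delta function at $0$, and (W) is read off from the formulas for $P_L$. Over $F_d$ we always use the character $\psi\circ\tr_{F_d/F}$. The next lemma is in \cite{Ge}; we include the proof.

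\begin{lemma}\label{funct}
\textup{(i)} If $W$ is the orthogonal sum of $W_1$ and $W_2$, the pull-back of $\omega_W$ to $J(W_1)\times J(W_2)$ is $\omega_{W_1}\otimes\omega_{W_2}$.

\textup{(ii)} Let $W'$ be a symplectic space over $F'$, and $W$ the underlying $F$-space with the form $\tr_{F'/F}\langle\,,\rangle$. Let $r:J(W')\to J(W)$ be the inclusion on $\Sp(W')$ and $(v,z)\mapsto(v,\tr_{F'/F}z)$ on $H(W')$. Then $\omega_W\circ r\simeq\omega_{W'}$.
\end{lemma}
\begin{proof}
In each case the two sides restrict to the same irreducible representation of the Heisenberg part. By Schur's lemma they differ by a character of $\Sp(W_1)\times\Sp(W_2)$, respectively $\Sp(W')$. By (W), that character is trivial on all the groups $P_{L_1}\times P_{L_2}$, respectively $P_{L'}$. For (ii), note that a Lagrangian $L'$ of $W'$ is one of $W$, that $\det_F=\N_{F'/F}\circ\det_{F'}$, and that $\epsilon\circ\N_{F'/F}$ has order $2$. These groups generate, since every transvection stabilizes a Lagrangian.
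\end{proof}

Write $\rho_d$ for the Weil representation of $\bJ(F_d)$, with $\rho=\rho_1$ and $\rho'=\rho_m$. The result to be proved is \cite[Theorem 4.1]{HW}:

\begin{theorem}\label{main}
Exactly one extension $\rt$ of $\rho'$ to $\Gamma\ltimes\bJ(F')$ satisfies
\begin{equation}\tag{$\star$}
\tr\rt(\sigma^i,g)=\tr\rho_d\bigl(\N_{i,t}(\sigma^i,g)\bigr)
\end{equation}
for all $g\in\bJ(F')$ and all $i,t,d$ as in \S\ref{NM}.
\end{theorem}

Before proving it, we deduce the statement for similitudes, \cite[Theorem 4.2]{HW}. Let $\pi_d$ be the representation of $\bGSp(F_d)$ induced from $\rho_d|_{\bSp(F_d)}$. Let $\widetilde{\pi'}$ be the representation of $\Gamma\ltimes\bGSp(F')$ induced from $\rt|_{\Gamma\ltimes\bSp(F')}$; it extends $\pi_m$.

\begin{theorem}
For all $g\in\bGSp(F')$ and all $i,t,d$ as in \S\ref{NM},
\[\tr\widetilde{\pi'}(\sigma^i,g)=\tr\pi_d\bigl(\N_{i,t}(\sigma^i,g)\bigr).\]
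These relations determine $\widetilde{\pi'}$ up to isomorphism.
\end{theorem}
\begin{proof}
Take $y,\alpha,h$ as in \S\ref{NM}, and let $Y=\bGSp(\Fb)/\bSp(\Fb)$. The similitude factor shows that a point of $Y$ fixed by $\sigma^e$ has a representative in $\bGSp(F_e)$. By the formula for an induced character, the two sides are
\[\sum_x\tr\rt(x^{-1}yx)\qquad\text{and}\qquad\sum_{x_0}\tr\rho_d(x_0^{-1}hx_0).\]
Here the $x\in\bGSp(F')$ represent the points of $Y$ fixed by $y$ and $\sigma^m$, and the $x_0\in\bGSp(F_d)$ those fixed by $h$ and $\sigma^d$. Lemma \ref{fixed} matches them in such a way that $x_0^{-1}\alpha x\in\bSp(\Fb)$. The equations \eqref{norm} remain true when $(y,\alpha,h)$ is replaced by $(x^{-1}yx,\,x_0^{-1}\alpha x,\,x_0^{-1}hx_0)$, so matching terms are equal by $(\star)$. Uniqueness holds because the relations give the whole character.
\end{proof}

We now construct $\rt$. Write $V=X\oplus X^\star$ with $X$ and $X^\star$ Lagrangian. Realize $\rho'$ on the space of functions $f$ on $\bH(F')$ such that $f((x,z)k)=\psi'(z)f(k)$ for $x\in X\otimes F'$ and $z\in F'$, with $\bH(F')$ acting by right translation. The operator $I_\sigma f=f\circ\sigma^{-1}$ satisfies $I_\sigma^m=1$ and $I_\sigma\rho'(k)I_\sigma^{-1}=\rho'(\sigma(k))$ for $k\in\bH(F')$.

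Apply Lemma \ref{funct}(ii) to $W'=\bV(F')$. As $\sigma$ is an isometry of the $F$-space $W$, the map $r$ extends to a homomorphism $\Gamma\ltimes\bJ(F')\to J(W)$, and $\omega_W\circ r$ is an extension of $\rho'$. Schur's lemma gives $I_\sigma=c\,\omega_W(r(\sigma))$ for a scalar $c$, and $c^m=1$. Therefore
\begin{equation}\label{ext}
\rt(\sigma^i,g)=\rho'(g)I_\sigma^i=c^i\,\omega_W\bigl(r(g\sigma^i)\bigr)
\end{equation}
defines an extension of $\rho'$. Restriction identifies its space with the space of all functions on $X^\star\otimes F'$, a set which $\sigma$ permutes. Counting fixed points gives
\begin{equation}\label{trace}
\tr\rt(\sigma^i,1)=q^{nd}.
\end{equation}
Any two extensions of $\rho'$ differ by a character of $\Gamma$, and $(\star)$ prescribes the non-zero trace $q^n$ at $\sigma$. This proves uniqueness in Theorem \ref{main}. It remains to show that \eqref{ext} satisfies $(\star)$.

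\section{Support of the character}\label{SOC}
Let $W$ be any symplectic space over $F$. For $b\in\Sp(W)$, the identity $\langle(b-1)v,w\rangle=\langle v,(b^{-1}-1)w\rangle$ shows that $(b-1)W$ and $\Ker(b-1)$ are each other's orthogonal.

\begin{lemma}\label{support}
If $y\in J(W)$ has no fixed point in $W$, then $\tr\omega_W(y)=0$.
\end{lemma}
\begin{proof}
Write $y=(v,z)b$. By hypothesis $v\notin(b-1)W$, so there is $x\in\Ker(b-1)$ with $\psi(\langle x,v\rangle)\ne1$. In $J(W)$ we have $xyx^{-1}=(0,\langle x,v\rangle)\,y$. Hence $\tr\omega_W(y)=\psi(\langle x,v\rangle)\tr\omega_W(y)$.
\end{proof}

\section{Conjugacy over the algebraic closure}\label{CAC}

\begin{proposition}\label{key}
For $k=1,2$, let $W_k$ be a symplectic space over $F$, let $b_k\in\Sp(W_k)$, and let $K_k=\Ker(b_k-1)\subseteq W_k$. Suppose that an isomorphism $a:W_1\otimes_F\Fb\to W_2\otimes_F\Fb$ of symplectic spaces over $\Fb$ satisfies
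\[ab_1=b_2a\qquad\text{and}\qquad a(K_1)\subseteq W_2.\]
Then $\tr\omega_{W_1}(b_1)=\tr\omega_{W_2}(b_2)$.
\end{proposition}
\begin{proof}
The two spaces have the same dimension, so we may assume $W_1=W_2=W$. Then $\det a=1$, since $a$ is symplectic. Also $a(K_1)\subseteq K_2$, with equality because $b_1-1$ and $b_2-1$ have the same rank.

\emph{We first replace $a$ by a pair of rational maps.} The formula $\beta_k(v,w)=\langle(b_k-1)v,w\rangle$ defines a non-degenerate bilinear form on $W/K_k$ (Wall's form \cite{Wl}). Extend $a|_{K_1}$ in any way to $u\in\GL(W)$. By non-degeneracy there is another extension $u'\in\GL(W)$ of $a|_{K_1}$ such that
\begin{equation}\label{pair}
\beta_2(u'v,uw)=\beta_1(v,w)\qquad(v,w\in W);
\end{equation}
indeed \eqref{pair} just prescribes the isomorphism $W/K_1\to W/K_2$ induced by $u'$. Over $\Fb$, equation \eqref{pair} reads $\beta_1(a^{-1}u'v,a^{-1}uw)=\beta_1(v,w)$. So the determinants of $a^{-1}u'$ and $a^{-1}u$ on $(W/K_1)\otimes\Fb$ are inverse to each other. Both maps are the identity on $K_1$, and $\det a=1$, so
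\begin{equation}\label{det}
\det u\cdot\det u'=1.
\end{equation}

\emph{Next we write the character as a matrix coefficient.} Let $W^-$ be $W$ with the opposite form, and $U$ the orthogonal sum $W\oplus W^-$. The diagonal $\Delta$ is a Lagrangian of $U$, and $\Pi=|W|^{-1}\sum_{x\in\Delta}\omega_U(x)$ is the projector onto the line of $\Delta$-fixed vectors. Put $\phi(s)=\tr(\omega_U(s)\Pi)$ for $s\in\Sp(U)$. As $\Pi$ commutes with $\omega_U(P_\Delta)$, property (W) gives
\begin{equation}\label{equiv}
\phi(ps)=\phi(sp)=\epsilon(\det p|_\Delta)\,\phi(s)\qquad(p\in P_\Delta).
\end{equation}
For $b\in\Sp(W)$, Lemma \ref{funct}(i) gives
\begin{equation}\label{coeff}
\phi(b\oplus1)=|W|^{-1}\sum_{w\in W}\tr\bigl(\omega_W(b)\omega_W(w)\bigr)\,\tr\omega_{W^-}(w)=|W|^{-1/2}\tr\omega_W(b),
\end{equation}
since only $w=0$ contributes, by Lemma \ref{support}.

\emph{Finally we put $b_1\oplus1$ and $b_2\oplus1$ in the same double coset of $P_\Delta$.} The Lagrangian $\Lambda_k=(b_k\oplus1)\Delta$ meets $\Delta$ in the diagonal copy of $K_k$, and
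\[\bigl\langle(b_kv,v),(w,w)\bigr\rangle=\beta_k(v,w).\]
The isomorphisms $\Lambda_1\to\Lambda_2$ and $\Delta\to\Delta$ given by
\[(b_1v,v)\longmapsto(b_2u'v,u'v),\qquad\qquad(w,w)\longmapsto(uw,uw)\]
agree on $\Lambda_1\cap\Delta$, which they map onto $\Lambda_2\cap\Delta$. They therefore define a linear bijection $\Lambda_1+\Delta\to\Lambda_2+\Delta$, which is an isometry by \eqref{pair}. By Witt's theorem \cite[Theorem 3.9]{A}, every isometry between two subspaces of $U$ extends to $U$; let $p\in\Sp(U)$ extend ours. Then $p$ and $p'=(b_2\oplus1)^{-1}p\,(b_1\oplus1)$ lie in $P_\Delta$, and act on $\Delta\simeq W$ by $u$ and $u'$ respectively. By \eqref{equiv},
\[\epsilon(\det u)\,\phi(b_1\oplus1)=\phi\bigl(p\,(b_1\oplus1)\bigr)=\phi\bigl((b_2\oplus1)\,p'\bigr)=\epsilon(\det u')\,\phi(b_2\oplus1).\]
The two signs are equal by \eqref{det}, and \eqref{coeff} finishes the proof.
\end{proof}

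\section{The split case}\label{SC}
Let $V^m$ be the orthogonal sum of $m$ copies of $V$. For $h\in\Sp(V)$, define $C_h\in\Sp(V^m)$ by
\[C_h(v_0,\dots,v_{m-1})=(v_1,\dots,v_{m-1},hv_0).\]

\begin{lemma}\label{split}
There is a constant $\lambda$ such that $\tr\omega_{V^m}(C_h)=\lambda\tr\rho(h)$ for all $h\in\Sp(V)$.
\end{lemma}
\begin{proof}
Let $S$ be the space of $\rho$. By Lemma \ref{funct}(i) we may realize $\omega_{V^m}$ on $S^{\otimes m}$. Conjugation by the operator $T:e_0\otimes\dots\otimes e_{m-1}\mapsto e_1\otimes\dots\otimes e_{m-1}\otimes e_0$ acts on the image of $H(V^m)$ as $C_1$ does. So $\omega_{V^m}(C_1)=\lambda T$ for some $\lambda$, by Schur's lemma. As $C_h=(1\oplus\dots\oplus1\oplus h)C_1$, we get
\[\omega_{V^m}(C_h)(e_0\otimes\dots\otimes e_{m-1})=\lambda\,e_1\otimes\dots\otimes e_{m-1}\otimes\rho(h)e_0.\]
Let each $e_k$ run through a fixed basis of $S$. Only the tensors with $e_0=\dots=e_{m-1}$ contribute to the trace, and together they contribute $\lambda\tr\rho(h)$.
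\end{proof}

\section{Reductions}\label{R}
We turn to $(\star)$, with $i$ and $t$ fixed. Taking $F_d$ as base field replaces $\sigma,m,i,I_\sigma$ by $\sigma^d,\mu,j,I_\sigma^d$, and changes neither side. So we assume $d=1$, which means that $\sigma^i$ generates $\Gamma$. From now on $W$ is $\bV(F')$ viewed over $F$, as in \eqref{ext}, and $y,\alpha,h$ are attached to $g$ as in \S\ref{NM}. Lemma \ref{fixed}, applied to the action of $\Sigma\ltimes\bJ(\Fb)$ on $\bV(\Fb)$, gives a bijection
\begin{equation}\label{bij}
\alpha:\{w\in W\mid yw=w\}\xrightarrow{\ \sim\ }\{v\in V\mid hv=v\}.
\end{equation}

If these sets are empty, both sides of $(\star)$ vanish, by \eqref{ext} and Lemma \ref{support}. Otherwise we may conjugate $y$ by an element of $\bH(F')$ so that it fixes $0$. Then $g=(0,z)s$ with $z\in F'$ and $s\in\bSp(F')$. Choosing $\alpha$ in $\bZ(\Fb)\times\bSp(\Fb)$, we find $h=(0,\tr_{F'/F}z)\N_{i,t}(\sigma^i,s)$. Thus $z$ multiplies both sides of $(\star)$ by $\psi'(z)$. We may therefore assume $g\in\bSp(F')$ and $\alpha\in\bSp(\Fb)$.

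\section{End of proof}\label{EOP}
Consider the $F$-linear map
\[a:W\longrightarrow\bV(\Fb)^m=V^m\otimes_F\Fb,\qquad a(w)=(\alpha w,\ \alpha yw,\ \dots,\ \alpha y^{m-1}w).\]
It has three properties.
\begin{itemize}
\item[(i)] For $w,w'\in W$,
\[\langle a(w),a(w')\rangle=\sum_{k=0}^{m-1}\sigma^{ik}\bigl(\langle w,w'\rangle\bigr)=\tr_{F'/F}\langle w,w'\rangle.\]
So the $\Fb$-linear extension $W\otimes_F\Fb\to V^m\otimes_F\Fb$ of $a$ preserves the symplectic forms. It is therefore injective, and bijective since both spaces have dimension $2nm$.
\item[(ii)] Since $\sigma^m$ is trivial on $W$, the second equation in \eqref{norm} gives $\alpha y^mw=h\alpha w$ for $w\in W$. Hence $a(yw)=C_h\,a(w)$.
\item[(iii)] If $yw=w$, then $a(w)=(\alpha w,\dots,\alpha w)$ lies in $V^m$, by \eqref{bij}.
\end{itemize}
These are the hypotheses of Proposition \ref{key} for $r(y)\in\Sp(W)$ and $C_h\in\Sp(V^m)$. With \eqref{ext} and Lemma \ref{split}, we obtain
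\[\tr\rt(\sigma^i,g)=c^i\tr\omega_W(r(y))=c^i\tr\omega_{V^m}(C_h)=c^i\lambda\,\tr\rho(h).\]
The constant $c^i\lambda$ does not depend on $g$. For $g=1$ we have $h=1$, and by \eqref{trace} the equality reads $q^n=c^i\lambda\,q^n$. So $c^i\lambda=1$, and Theorem \ref{main} is proved.\qed

\begin{remark}
Property (iii) is essential. For $n=1$, all transvections in $\Sp(V)$ are conjugate over $\Fb$, yet $\tr\rho$ takes two opposite non-zero values on them \cite[\S2]{T}. So Proposition \ref{key} is false without the hypothesis $a(K_1)\subseteq W_2$.
\end{remark}

\begin{thebibliography}{HW}

\bibitem[A]{A} E. Artin,
\emph{Geometric algebra}, Interscience, New York, 1957.

\bibitem[Ge]{Ge} P. G\'erardin,
\emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.

\bibitem[Gy]{Gy} A. Gyoja,
\emph{Liftings of irreducible characters of finite reductive groups}, Osaka J. Math. 16 (1979), 1--30.

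\bibitem[HW]{HW} G. Henniart, C.-H. Wang,
\emph{Weil representations over finite fields and Shintani lift}, J. Algebra 388 (2013), 311--323. Numbering refers to arXiv:1303.5141 (March 2013).

\bibitem[Ho]{Ho} R. Howe,
\emph{On the character of Weil's representation}, Trans. Amer. Math. Soc. 177 (1973), 287--298.

\bibitem[IT]{IT} N. Imai, T. Tsushima,
\emph{Shintani lifts for Weil representations of unitary groups over finite fields}, arXiv:1906.03615.

\bibitem[L]{L} F. Ladisch,
\emph{The character of the Weil representation of a finite abelian group of odd order}, arXiv:2303.09676.

\bibitem[O]{O} M. Oi,
\emph{Twisted character formula for toral supercuspidal representations}, arXiv:2512.20525.

\bibitem[S]{S} T. Shintani,
\emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan 28 (1976), 396--414.

\bibitem[T]{T} T. Thomas,
\emph{The character of the Weil representation}, J. London Math. Soc. 77 (2008), 221--239. Numbering refers to arXiv:math/0610644.

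\bibitem[Wl]{Wl} G. E. Wall,
\emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. 3 (1963), 1--62.

\bibitem[Wr]{Wr} H. N. Ward,
\emph{Matrices for the Weil representation}, arXiv:1705.09138.

\end{thebibliography}
\end{document}
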